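\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Forms on difference sets]{Binary forms and products of linear forms on difference sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which binary forms, which quadratic forms and which products of rational linear forms are uniformly virtually recurrent in the sense of Bulinski and Fish. This answers three of the four questions raised in \cite{images}.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
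\tableofcontents

\section{Introduction}

This note concerns the values taken by a form on the difference set of a dense set of lattice points. By a \emph{form} we mean a nonzero homogeneous polynomial of positive degree, with integer coefficients unless we say otherwise. We write $d^*(E)$ for the upper Banach density of $E \subseteq \Z^d$. In the terminology of Bulinski and Fish, a form $F$ in $d$ variables is \emph{virtually recurrent} if for every $E \subseteq \Z^d$ with $d^*(E) > 0$ there is an integer $k \geq 1$ such that
\[ F(k\Z^d) \subseteq F(E - E). \]
It is \emph{uniformly virtually recurrent} if, for each $\delta > 0$, one may take $k = O_{F,\delta}(1)$ whenever $d^*(E) \geq \delta$.

Magyar's theorem on distance sets \cite{magyar} shows that a sum of five or more squares is virtually recurrent. Bj\"orklund and Bulinski \cite{bb} treated indefinite quadratic forms in at least three variables, and Bulinski and Fish \cite{bf} obtained uniformity for forms such as $x^2 + y^2 - z^2$. The problem of classifying the uniformly virtually recurrent forms is raised in \cite[\S 4]{images}, together with four concrete questions.
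\begin{enumerate}
\item[Q1.] Must such a form, if quadratic, be rationally equivalent to $x_1x_2 + Q(x_3,\dots,x_d)$ for some (possibly zero) rational quadratic form $Q$?
\item[Q2.] Must such a form, if binary, be rationally equivalent to $cx^ly^m$ with $c \in \Q^{\times}$ and $l,m \geq 1$?
\item[Q3.] Is $x^3 + y^3 + z^3$ such a form?
\item[Q4.] Does virtual recurrence imply uniform virtual recurrence?
\end{enumerate}

Let us say that $F$ \emph{splits} if it is rationally equivalent to a product $G(x_1,\dots,x_s)H(x_{s+1},\dots,x_d)$ of two rational forms of positive degree. Thus the binary forms which split are exactly those in Q2.

\begin{theorem}\label{main}
Let $F$ be a form.
\begin{enumerate}
\item[(i)] If $F$ is binary, it is uniformly virtually recurrent if and only if it splits.
\item[(ii)] If $F$ is a product of rational linear forms, in any number of variables, then virtual recurrence, uniform virtual recurrence and splitting are all equivalent.
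\item[(iii)] If $F$ is quadratic, it is uniformly virtually recurrent if and only if it is rationally equivalent to some $x_1x_2 + Q(x_3,\dots,x_d)$.
\end{enumerate}
\end{theorem}

The answers to Q1 and Q2 are therefore positive, and by (iii) and Magyar's theorem the answer to Q4 is negative. Our methods do not decide Q3.

Questions Q1 and Q4 come down to a simple obstruction at a single place of $\Q$. That obstruction does not apply to a form such as $xy(x+y)$, which has nontrivial zeros in every completion, and most of our work goes into the following result.

\begin{theorem}\label{few}
Let $F$ be a form of degree $n$ in $d$ variables which is a product of complex linear forms. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $d = 2$, and $F$ has at least three pairwise non-proportional linear factors;
\item[(b)] $d \geq 2$, $n > 2d(d-1)$, and any $d$ of the $n$ linear factors are linearly independent;
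\item[(c)] the linear factors are rational and span the dual of $\Q^d$, and $F$ does not split.
\end{enumerate}
Then there is a constant $C = C(F)$ with the following property. For every $k \geq 1$ there are infinitely many $N \in F(k\Z^d)$ for which $F(x) = N$ has at most $C$ solutions $x \in \Z^d$. Moreover, $F$ is not virtually recurrent.
\end{theorem}

\emph{Remarks.} What matters is that $C$ is independent of $k$. This fails for every form which splits, since if $G,H$ have degrees $l,m$ then $G(t^mx)H(t^{-l}y)$ is independent of $t$.

For binary forms of nonzero discriminant and degree at least three, much more precise information on the representations of a typical value is available from work of Heath-Brown \cite{hb} and of Stewart and Xiao \cite{sx}, and we claim no novelty for the bound on the number of solutions in that case. Repeated factors are allowed in both (a) and (c).

We bound the number of solutions in \S \ref{sec2} and \S \ref{sec3}. In \S \ref{sec4} we prove the recurrence statement needed for the ``if'' directions of Theorem \ref{main}, and in \S \ref{sec5} we complete the proofs of both theorems. Throughout, $|x|$ denotes the supremum norm.

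\section{Most almost prime values have few representations}\label{sec2}

The aim of this section is to bound the number of solutions in cases (a) and (b) of Theorem \ref{few}. Choose a number field $K$ over which
\[ F = c L_1^{e_1} \cdots L_r^{e_r}, \]
where $c \in K^{\times}$ and the $L_i$ are pairwise non-proportional linear forms with coefficients in $\mathcal{O}_K$. In both cases $r \geq \max(d+1, 2d-1)$, and any $d$ of the $L_i$ are independent. Implied constants may depend on $F$.

As is usual with decomposable form equations (see \cite{eg}), we shall sort the solutions according to the ideals generated by the $L_i(x)$. We need three lemmas.

\begin{lemma}[Solutions are not too large]\label{height}
Let $A > 1/(r - 2d + 2)$. Then $|x| \ll_A |F(x)|^A$ for all $x \in \Z^d$ with $F(x) \neq 0$.
\end{lemma}
\begin{proof}
We quote a consequence of the subspace theorem due to Ru and Wong \cite{rw}, which for $d = 2$ is a form of Roth's theorem. If any $d$ of the linear forms $L_1,\dots,L_r$ over $K$ are independent, and $\eps > 0$, then
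\[ \sum_{i=1}^r \sum_{w \mid \infty} \log \frac{\max_j |x_j|_w}{|L_i(x)|_w} \leq (2d - 2 + \eps) h(x) + O_{\eps}(1) \]
for all $x \in \mathbb{P}^{d-1}(K)$ at which no $L_i$ vanishes. Here $h$ is the absolute logarithmic height, and the absolute values are normalised accordingly.

Let $F_0 \in \Z[x_1,\dots,x_d]$ be the primitive polynomial proportional to $L_1 \cdots L_r$. If $x \in \Z^d$ is primitive then $h(x) = \log |x|$, and the left-hand side is $r \log |x| - \log |F_0(x)| + O(1)$. Hence $|F_0(x)| \gg_{\eps} |x|^{r - 2d + 2 - \eps}$. By homogeneity this holds for imprimitive $x$ as well. Finally $F/F_0$ has integer coefficients, so $|F(x)| \geq |F_0(x)|$.
\end{proof}

\begin{lemma}[Subspaces give few values]\label{subspace}
There is some $\theta < d/n$ with the following property. For every proper subspace $Z$ of $\Q^d$ and every $X \geq 1$, the set $F(Z \cap \Z^d)$ has $O(X^{\theta})$ nonzero elements in $[-X,X]$, uniformly in $Z$.
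\end{lemma}
\begin{proof}
In case (a) we have $Z \cap \Z^2 = \Z w$ for some $w$. The values are the numbers $t^nF(w)$ with $t \in \Z$, and we may take $\theta = 1/n$.

In case (b), note that $Z$ projects injectively to some $d - 1$ of the coordinates. By Lemma \ref{height} it therefore contains $O(X^{(d-1)A})$ integer points with $0 < |F(x)| \leq X$. Here $r = n$, and the hypothesis $n > 2d(d-1)$ is equivalent to $(d-1)/(n - 2d + 2) < d/n$. So we may choose $A$ with $(d-1)A < d/n$.
\end{proof}

\begin{lemma}[Almost prime values]\label{sieve}
There are a finite set $S_0$ of primes and a constant $C_1$, depending only on $F$, such that the following holds for all large $B$. For $\gg B^d (\log B)^{-n}$ integer points $v \in [1,B]^d$, the value $F(v)$ is nonzero and has at most $C_1$ prime factors outside $S_0$, counted with multiplicity.
\end{lemma}
\begin{proof}
Let $S_0$ consist of the primes $p \leq 2n$ and those dividing all the coefficients of $F$. Write $g(q)$ for the proportion of $v \in (\Z/q\Z)^d$ with $F(v) = 0$. Then $g$ is multiplicative, and $g(p) \leq n/p < 1/2$ for $p \notin S_0$. For $q \leq B$, the number of integer points $v \in [1,B]^d$ with $q \mid F(v)$ is $g(q)B^d + O(qB^{d-1})$.

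We thus have a sieve problem of dimension $n$, to which we apply the fundamental lemma \cite[Fundamental Lemma 6.3]{ik} with level $B^{1/4}$. It provides an $s = s(n)$ such that, with $z := B^{1/(4s)}$, at least
\[ \frac{1}{2} B^d \prod_{p < z,\ p \notin S_0} (1 - g(p)) - O\Big( \sum_{q \leq B^{1/4}} qB^{d-1} \Big) \gg B^d (\log B)^{-n} \]
of the points $v$ have $F(v)$ free of primes $p < z$ outside $S_0$. Discard the $O(B^{d-1})$ zeros of $F$. Since $|F(v)| \ll B^n$, we may take $C_1 := 4sn + 1$.
\end{proof}

\emph{Deduction of the bound in cases \textup{(a)} and \textup{(b)}.} Fix $k$, and from now on allow implied constants to depend on $k$ too. Let $S \supseteq S_0$ be a finite set of primes containing those dividing $k$ and those lying under the prime ideals in the factorisation of $c$. Let $\Gamma \leq K^{\times}$ be the group of elements whose factorisation involves only prime ideals above $S$. Let $B$ be large, and let $\mathcal{N}$ be the set of values $F(kv)$ with $v$ as in Lemma \ref{sieve}.

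Suppose that $x \in \Z^d$ and $F(x) = N \in \mathcal{N}$. Define the \emph{type} of $x$ to be $(\mathfrak{a}_1,\dots,\mathfrak{a}_r)$, where $\mathfrak{a}_i$ is the part of the ideal $L_i(x)\mathcal{O}_K$ prime to $S$. Each $\mathfrak{a}_i$ divides the part of $N\mathcal{O}_K$ prime to $S$, which is a product of at most $C_1[K:\Q]$ prime ideals. For a given $N$ there are therefore at most
\[ C_2 := 2^{rC_1[K:\Q]} \]
types. This number does not depend on $k$.

If $x$ and $x'$ are solutions of the same type then
\begin{equation}\label{ratio}
L_i(x') = u_i L_i(x) \qquad (i = 1,\dots,r)
\end{equation}
with $u_i \in \Gamma$, and $h(u_i) \ll \log B$ by Lemma \ref{height}. By the $S$-unit theorem, the logarithmic embedding maps $\Gamma$ onto a lattice with finite kernel. Hence $u = (u_1,\dots,u_r)$ lies in a set $\mathcal{U}$, independent of $N$, of size $(\log B)^{O(1)}$. Since $x$ and $u$ determine $x'$, each $N \in \mathcal{N}$ has at most $C_2|\mathcal{U}|$ representations. It follows that
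\begin{equation}\label{many}
|\mathcal{N}| \geq B^d (\log B)^{-O(1)}.
\end{equation}

For $u \in \mathcal{U}$, let $Z_u$ be the subspace of all $x \in \Q^d$ for which \eqref{ratio} has a solution $x' \in \Q^d$. We claim that $Z_u$ is proper unless the $u_i$ are all equal. Indeed, if $Z_u = \Q^d$ then there is a linear map $T$ with $L_i \circ T = u_iL_i$ for all $i$. For each $j > d$ we have $L_j = \sum_{i \leq d} \lambda_i L_i$ with every $\lambda_i$ nonzero. Composing with $T$ gives $u_j = u_i$ for all $i \leq d$, which proves the claim.

By Lemma \ref{subspace}, at most $B^{n\theta}(\log B)^{O(1)}$ elements of $\mathcal{N}$ are represented by an integer point in one of the proper subspaces $Z_u$. Remove these. Since $n\theta < d$, \eqref{many} shows that the number of remaining values tends to infinity with $B$.

If $N$ is a remaining value, any two of its representations of the same type satisfy $x' = tx$ for a scalar $t$. This scalar is rational and $t^n = 1$, so $t = \pm 1$. Thus $N$ has at most $2C_2$ representations. \qed

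\section{Products of rational linear forms}\label{sec3}

We come now to case (c) of Theorem \ref{few}. Write $F = cL_1^{e_1} \cdots L_r^{e_r}$, where $c \in \Z$ and the $L_i$ are primitive, pairwise non-proportional integer linear forms. Since $F$ does not split, we have
\begin{equation}\label{connected}
\operatorname{span}\{L_i : i \in I\} \cap \operatorname{span}\{L_j : j \in J\} \neq \{0\}
\end{equation}
for every partition of $\{1,\dots,r\}$ into nonempty sets $I$ and $J$.

There is no analogue of Lemma \ref{subspace} in this generality. Instead we shall make each factor essentially prime. Every representation will then come from a polynomial identity, and such identities are described by the next lemma.

\begin{lemma}[Polynomial symmetries are linear]\label{rigid}
Every polynomial map $\phi : \Q^d \rightarrow \Q^d$ with $F \circ \phi = F$ is linear and invertible. There are at most $2 \cdot r!$ such maps.
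\end{lemma}
\begin{proof}
By unique factorisation we have $L_i \circ \phi = b_i \prod_j L_j^{a_{ij}}$, where $b_i \in \Q^{\times}$ and $a = (a_{ij})$ is a matrix of non-negative integers satisfying
\begin{equation}\label{columns}
\sum_i e_i a_{ij} = e_j \qquad (j = 1,\dots,r).
\end{equation}
The iterate $\phi^t$ has matrix $a^t$. Only finitely many matrices satisfy \eqref{columns}, so some positive power of $a$ is idempotent. We shall show that this power is the identity. For this purpose we may replace $\phi$ by an iterate, and so assume that $a^2 = a$.

Draw an arrow $j \rightarrow i$ whenever $a_{ij} > 0$. By \eqref{columns}, every index has an outgoing arrow, and $e_i \leq e_j$ whenever $j \rightarrow i$. If equality holds then $a_{ij} = 1$ and there is no other arrow out of $j$. In particular, no arrow leaves a directed cycle.

Let $I$ be the nonempty set of indices with an incoming arrow, and let $J$ be its complement. If $i \in I$ then, since $a = a^r$, some directed walk with $r$ steps ends at $i$. This walk contains a cycle, which it cannot leave, so $i$ lies on a cycle. By idempotence $a_{ii} > 0$. Hence $a_{ii} = 1$, and $i \rightarrow i$ is the only arrow out of $i$. We conclude that
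\[ L_i \circ \phi = h_i L_i \quad (i \in I), \qquad L_j \circ \phi = b_j \quad (j \in J), \]
where $h_i := b_i \prod_{j \in J} L_j^{a_{ij}}$.

Suppose that $J$ is nonempty. Let $U$ be the span of the $L_j$ with $j \in J$, let $U^{\perp} \subseteq \Q^d$ be their common kernel, and set
\[ W := \Big\{ \lambda \in \Q^I : \sum_{i \in I} \lambda_i L_i \in U \Big\}. \]
If $\lambda \in W$ then the polynomial $\sum_i \lambda_i h_i L_i = (\sum_i \lambda_i L_i) \circ \phi$ is constant. It vanishes at the origin, so it is identically zero.

Fix $v \in \Q^d$ with $F(v) \neq 0$. Each $h_i$ is a nonzero constant on $v + U^{\perp}$, so the linear form $\sum_i \lambda_i h_i(v) L_i$ vanishes on $v + U^{\perp}$. This means that it lies in $U$ and that it vanishes at $v$. By the first of these facts, the injective linear map $(\lambda_i) \mapsto (\lambda_i h_i(v))$ sends $W$ into, and hence onto, itself. The second then shows that $\sum_i \lambda_i L_i(v) = 0$ for every $\lambda \in W$. As $v$ was arbitrary subject to $F(v) \neq 0$, we get $\sum_i \lambda_i L_i = 0$ for every $\lambda \in W$, contrary to \eqref{connected}. So $J$ is empty, and the idempotent matrix is the identity.

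Return now to the original $\phi$. Both $a$ and $a^{-1}$ have non-negative integer entries, so $a$ is a permutation matrix. Since the $L_i$ span, $\phi$ is linear and invertible. Two such maps with the same permutation differ by a linear map $T$ which preserves $F$ and satisfies $L_i \circ T = u_iL_i$ for some $u_i \in \Q^{\times}$. Distinct eigenspaces are independent, so \eqref{connected} forces the $u_i$ to be equal. Thus $T$ is a rational scalar preserving $F$, and $T = \pm 1$.
\end{proof}

The next lemma rests on the work of Green, Tao and Ziegler on linear equations in primes, which we use as a black box.

\begin{lemma}[Prime points are Zariski dense]\label{primes}
Let $v_0 \in \Z^d$ satisfy $F(v_0) \neq 0$, and put $c_i := L_i(v_0)$. Let $\mathcal{V}$ be the set of $v \in \Z^d$ for which $L_1(v)/c_1,\dots,L_r(v)/c_r$ are all prime. Then no nonzero polynomial vanishes on $\mathcal{V}$.
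\end{lemma}
\begin{proof}
The main theorem of \cite{gt-linear}, made unconditional in \cite{gt-mobius} and \cite{gtz}, has the following consequence. Let $\psi_1,\dots,\psi_r : \Z^d \rightarrow \Z$ be affine-linear maps whose linear parts are pairwise non-proportional and are all positive at some point of $\R^d$. Suppose that no prime divides $\psi_1(w)\cdots\psi_r(w)$ for all $w$. Then, for large $B$, there are $\gg B^d (\log B)^{-r}$ integer points $w \in [-B,B]^d$ at which every $\psi_i(w)$ is prime.

Put $M := |c_1 \cdots c_r|$ and
\[ \psi_i(w) := L_i(v_0 + Mw)/c_i = 1 + (M/c_i)L_i(w). \]
The hypotheses hold, since $\psi_i(0) = 1$ and each linear part takes the value $M$ at $v_0$. A nonzero polynomial has only $O(B^{d-1})$ integer zeros in $[-B,B]^d$, and the lemma follows.
\end{proof}

\emph{Deduction of the bound in case \textup{(c)}.} Fix $k$, take $v_0$ and $\mathcal{V}$ as in Lemma \ref{primes}, and put $N_0 := F(kv_0)$. Write $L := (L_1,\dots,L_r)$, which is an injective linear map from $\Q^d$ to $\Q^r$. Consider the finitely many polynomial maps $\Phi : \Q^d \rightarrow \Q^r$ with components of the shape
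\[ \Phi_i(y) = b_i \prod_{j=1}^r (L_j(y)/c_j)^{a_{ij}}, \]
where $b_i$ is an integer dividing $N_0$ and $0 \leq a_{ij} \leq e_j$.

Suppose that $v \in \mathcal{V}$, and that $x \in \Z^d$ satisfies $F(x) = F(kv)$. Each $L_i(x)$ divides
\[ F(kv) = N_0 \prod_j (L_j(v)/c_j)^{e_j}, \]
and the numbers $L_j(v)/c_j$ are prime. Therefore $L(x) = \Phi(v)$ for one of our maps $\Phi$.

Call $\Phi$ \emph{good} if $\Phi = L \circ \phi$ for a polynomial map $\phi$ with $F \circ \phi = k^nF$. If $\Phi$ is not good, then there are two possibilities. Either its image is not contained in the subspace $L(\Q^d)$, or else $\Phi = L \circ \phi$ for a polynomial map $\phi$ with $F \circ \phi - k^nF \neq 0$. In each case, the points $v$ for which $\Phi$ can arise as in the previous paragraph lie in the zero set of a nonzero polynomial.

Remove these finitely many zero sets from $\mathcal{V}$. What remains is still Zariski dense, so $F$ takes infinitely many values on it. If $v$ is a remaining point then every solution of $F(x) = F(kv)$ has the form $x = \phi(v)$, where $k^{-1}\phi$ is a polynomial map preserving $F$. By Lemma \ref{rigid} there are at most $2 \cdot r!$ solutions. \qed

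\section{Recurrence along hyperbolae}\label{sec4}

The forms appearing in Q1 and Q2 are the model examples of \cite{images}, and we claim no novelty for their recurrence. For completeness we prove a statement which covers them, as well as all forms which split. The device of combining additive and multiplicative averages over a field is in the spirit of Bergelson and Moreira \cite{bm}.

\begin{proposition}\label{hyperbola}
Let $l,m \geq 1$ be integers and let $\delta > 0$. Then there is an integer $k = k(l,m,\delta) \geq 1$ with the following property. If $E \subseteq \Z^d$ has $d^*(E) \geq \delta$, and if $u,u' \in \Z^d$, then there is some $t \in \Q^{\times}$ such that $kt^m$ and $kt^{-l}$ are integers and
\[ kt^m u + kt^{-l}u' \in E - E. \]
\end{proposition}

Write $\widehat{\Q}$ for the compact dual of the discrete additive group $\Q$, and $1$ for the trivial character.

\begin{lemma}[Measures invariant under powers]\label{weyl}
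Let $a \geq 1$ be an integer, and let $\tau$ be a finite Borel measure on $\widehat{\Q}$ with $\tau(\{1\}) = 0$. Suppose that $\widehat{\tau}(t^ay) = \widehat{\tau}(y)$ for all $t \in \Q^{\times}$ and $y \in \Q$. Then $\widehat{\tau}(y) = 0$ for all $y \neq 0$.
\end{lemma}
\begin{proof}
Fix $y \neq 0$ and a character $\chi \neq 1$. Let $q_j \leq \infty$ be the order of the complex number $\chi(y/j!^a)$. The groups $(y/j!^a)\Z$ increase to $\Q$, and $\chi(\Q)$ is infinite because it is divisible and nontrivial. Hence $q_j \rightarrow \infty$. By Weyl's theorem and the standard bound for complete exponential sums, the limit
\[ S_j(\chi) := \lim_{B \rightarrow \infty} \E_{1 \leq s \leq B}\, \chi\big( (s/j!)^a y \big) \]
exists and is $O_a(q_j^{-1/a})$. By hypothesis $\widehat{\tau}(y) = \int S_j \, d\tau$ for every $j$. Now let $j \rightarrow \infty$.
\end{proof}

\emph{Deduction of Proposition \ref{hyperbola}.} Suppose that $k = j!$ fails for every $j$, with witnesses $E_j, u_j, u_j'$. Furstenberg's correspondence principle \cite{furstenberg} gives a probability-preserving action $(T_j^w)$ of the lattice and a set $A_j$ with $\mu_j(A_j) \geq \delta$, such that $\mu_j(A_j \cap T_j^wA_j) = 0$ for all $w \notin E_j - E_j$. For $(x,y) \in (j!)^{-1}\Z^2$ put
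\[ f_j(x,y) := \mu_j\big(A_j \cap T_j^{\,j!(xu_j + yu_j')}A_j\big). \]
Splitting off the constant part of $1_{A_j}$ shows that $f_j - \delta^2$ is positive definite. A pointwise limit along a subsequence gives a function $f : \Q^2 \rightarrow [0,1]$ such that $f - \delta^2$ is positive definite and
\begin{equation}\label{vanish}
f(t^m,t^{-l}) = 0 \qquad (t \in \Q^{\times}).
\end{equation}
The functions with these properties form a compact convex set, preserved by the commuting substitutions $(x,y) \mapsto (t^mx,t^{-l}y)$. By the Markov--Kakutani theorem we may assume that $f$ is invariant under all of them.

By Bochner's theorem $f = \widehat{\sigma}$, where $\sigma$ is a finite measure on pairs $(\xi,\eta) \in \widehat{\Q}^2$ which is invariant under the dual substitutions. The mass $\sigma_0$ of $(1,1)$ is at least $\delta^2$. Let $\sigma_1$ and $\sigma_2$ be the restrictions of $\sigma$ to $\{\xi \neq 1, \eta = 1\}$ and to $\{\eta \neq 1\}$. Applying Lemma \ref{weyl} to the $\xi$-marginal of $\sigma_1$ and the $\eta$-marginal of $\sigma_2$, we find that
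\[ \widehat{\sigma}_1(x,y) = 0 \quad (x \neq 0), \qquad \widehat{\sigma}_2(0,y) = 0 \quad (y \neq 0). \]
In particular the functions $(\xi,\eta) \mapsto \eta(y)$, $y \in \Q$, are orthogonal in $L^2(\sigma_2)$.

Let $P \in \Q[s]$ be a polynomial. Let $R \in \Q(s)$ be a nonzero rational function which vanishes at infinity and has no pole at a positive integer. We claim that
\[ \E_{1 \leq s \leq B}\, \xi(P(s))\eta(R(s)) \rightarrow 0 \quad \text{in } L^2(\sigma_2) \]
as $B \rightarrow \infty$. If $P$ is constant this follows from orthogonality, since $R$ takes each value boundedly many times. The general case follows by induction on $\deg P$ from van der Corput's lemma. Indeed, for $h \geq 1$ the polynomial $P(s+h) - P(s)$ has smaller degree, while $R(s+h) - R(s)$ satisfies the same hypotheses as $R$.

Taking $P(s) = s^m$ and $R(s) = s^{-l}$, we obtain
\[ \E_{1 \leq s \leq B} f(s^m,s^{-l}) \rightarrow \sigma_0 \geq \delta^2, \]
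which contradicts \eqref{vanish}. \qed

\section{Proof of the classification}\label{sec5}

We first finish the proof of Theorem \ref{few}.

\begin{lemma}[Few representations prevent recurrence]\label{baire}
Let $F$ be a form and let $C \geq 1$ be an integer. Suppose that, for every $k$, infinitely many $N \in F(k\Z^d)$ have at most $C$ representations by $F$. Then $F$ is not virtually recurrent.
\end{lemma}
\begin{proof}
Put $\eps := 1/(8C)$. Let $\Omega_k$ be the set of $\alpha \in (\R/\Z)^d$ for which there is some $N \in F(k\Z^d)$ with at most $C$ representations $x$, all of which satisfy $\Vert \alpha \cdot x \Vert_{\R/\Z} > \eps$. This set is open.

It is also dense. To see this, fix a box in $(\R/\Z)^d$. If $|x|$ is large enough, the condition $\Vert \alpha \cdot x \Vert_{\R/\Z} \leq \eps$ holds on a proportion at most $3\eps$ of the box, as one sees by integrating first over a coordinate $\alpha_i$ with $|x_i| = |x|$. If $|N|$ is large then all of its representations are large. Since $3\eps C < 1$, the box meets $\Omega_k$.

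By Baire's theorem some $\alpha$ lies in every $\Omega_k$. Divide $\R/\Z$ into $8C$ half-open arcs of length $\eps$. The preimage $E$ of one of them under $x \mapsto \alpha \cdot x$ has $d^*(E) \geq \eps$. Every $x \in E - E$ satisfies $\Vert \alpha \cdot x \Vert_{\R/\Z} < \eps$, so $F(E-E)$ omits an element of $F(k\Z^d)$ for every $k$.
\end{proof}

Next we record the local obstruction. The colourings used here are familiar from the Hadwiger--Nelson problem. For anisotropic quadratic forms over local fields, see Bardestani and Mallahi-Karai \cite{bmk}.

\begin{lemma}[Local obstruction]\label{local}
Suppose that the form $F$, of degree $n$, has no nontrivial zero over $\R$, or has none over some $\Q_p$. Then $F$ is not uniformly virtually recurrent.
\end{lemma}
\begin{proof}
We find an integer $q = q(F)$ with the following property. For each integer $N \neq 0$ there is some $\rho > 0$ such that, if $x \in \Z^d$ is given the colour
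\[ \big( \lfloor x_1/\rho \rfloor, \dots, \lfloor x_d/\rho \rfloor \big) \bmod q, \]
then $F(x - y) \neq N$ whenever $x$ and $y$ have the same colour.

In the real case $|F(x)| \asymp |x|^n$. There is therefore an integer $t = t(F) \geq 1$ such that the solutions of $F(x) = N$ all satisfy $\rho \leq |x| \leq t\rho$, for a suitable $\rho$. Take $q := t + 1$. If $x$ and $y$ have the same colour then each $|x_i - y_i|$ is less than $\rho$ or greater than $t\rho$, as required.

In the $p$-adic case, write $v_p(x)$ for the least valuation of a coordinate of $x$. By compactness there is an integer $t = t(F)$ such that $0 \leq v_p(F(x)) - nv_p(x) \leq t$ for all $x \neq 0$. The solutions of $F(x) = N$ therefore satisfy $j \leq v_p(x) \leq j + t$ for a suitable $j \geq 0$. Take $\rho := p^j$ and $q := p^{t+1}$. Two points of the same colour which are congruent modulo $p^j$ are congruent modulo $p^{j+t+1}$, again as required.

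Given $k_0 \geq 1$, apply this with $N := F(k_0!,0,\dots,0)$. Some colour class $E$ has $d^*(E) \geq q^{-d}$. The value $N$ lies in $F(k\Z^d)$ for all $k \leq k_0$, but not in $F(E - E)$.
\end{proof}

\emph{Proof of Theorem \ref{main}.} We begin with sufficiency. Let $d^*(E) \geq \delta$.

Suppose that $F$ splits. Then $\Q^d = V \oplus V'$, and $F(u + u') = G(u)H(u')$ for $u \in V$ and $u' \in V'$, where $G$ and $H$ have degrees $l,m \geq 1$. Choose an integer $D \geq 1$ with $D\Z^d \subseteq (V \cap \Z^d) + (V' \cap \Z^d)$, and let $k = k(l,m,\delta)$. Given $v \in \Z^d$, write $Dv = u + u'$ accordingly. Proposition \ref{hyperbola} gives an element of $E - E$ at which $F$ takes the value
\[ G(kt^mu)H(kt^{-l}u') = F(kDv). \]
Thus $F(kD\Z^d) \subseteq F(E - E)$.

Suppose instead that $F$ is rationally equivalent to $x_1x_2 + Q(x_3,\dots,x_d)$. Then there are $w,w' \in \Z^d$ and an integer $D \geq 1$ with $F(xw + yw') = Dxy$. Given $v \in \Z^d$, apply Proposition \ref{hyperbola} with $l = m = 1$, $u := w$ and $u' := DF(v)w'$. We obtain an element of $E - E$ at which $F$ takes the value $k^2D^2F(v) = F(kDv)$, and we conclude as before.

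For necessity we make one preliminary remark. If $F$ is invariant under translation by a rational subspace, then after a unimodular change of variables it is a form $F_0$ in $d_0 \leq d$ variables, this subspace having been factored out. By considering sets $E_0 \times \Z^{d - d_0}$, we see that either kind of virtual recurrence passes from $F$ to $F_0$. Also, if $F_0$ splits then so does $F$.

For (ii), factor out the common kernel of the linear factors. If $F$ does not split then $F_0$ falls under case (c) of Theorem \ref{few}, so $F$ is not virtually recurrent. Together with sufficiency, this gives the equivalence of all three properties.

For (i), suppose that the binary form $F$ does not split. If its linear factors are all rational then (ii) applies. If it has at least three pairwise non-proportional linear factors then case (a) of Theorem \ref{few} applies. Otherwise $F$ is a constant multiple of a power of an irreducible quadratic form. By the Hasse--Minkowski theorem it then has no nontrivial zero over some completion of $\Q$, and Lemma \ref{local} applies.

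For (iii), suppose that $F$ is uniformly virtually recurrent, and factor out its radical. By Lemma \ref{local} the nondegenerate form $F_0$ is isotropic over every completion of $\Q$, and hence over $\Q$ by Hasse--Minkowski. A nondegenerate isotropic quadratic form has a hyperbolic plane as an orthogonal summand, so $F$ has the required shape. \qed

\medskip

\emph{Remark.} To spell out the answer to Q4, take $F = x_1^2 + \dots + x_5^2$. Magyar's theorem \cite{magyar} states that if $d^*(E) > 0$ then there are positive integers $q$ and $\lambda_0$ such that $q^2\lambda \in F(E - E)$ for every integer $\lambda \geq \lambda_0$. Taking $k := q\lambda_0$ shows that $F$ is virtually recurrent. By Lemma \ref{local} it is not uniformly so.

\begin{thebibliography}{99}

\bibitem{images} \emph{On polynomial images of difference sets of large subsets of $\Z^d$}, preprint (2026), arXiv:2612.23845.

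\bibitem{bmk} M.~Bardestani and K.~Mallahi-Karai, \emph{On a generalization of the Hadwiger--Nelson problem}, Israel J. Math. \textbf{217} (2017).

\bibitem{bm} V.~Bergelson and J.~Moreira, \emph{Ergodic theorem involving additive and multiplicative actions of a field and $\{x+y,xy\}$ patterns}, Ergodic Theory Dynam. Systems \textbf{37} (2017).

\bibitem{bb} M.~Bj\"orklund and K.~Bulinski, \emph{Twisted patterns in large subsets of $\Z^N$}, Comment. Math. Helv. \textbf{92} (2017).

\bibitem{bf} K.~Bulinski and A.~Fish, \emph{Quantitative twisted patterns in positive density subsets}, Discrete Analysis (2024).

\bibitem{eg} J.-H.~Evertse and K.~Gy\H{o}ry, \emph{Unit equations in Diophantine number theory}, Cambridge University Press, 2015.

\bibitem{furstenberg} H.~Furstenberg, \emph{Recurrence in ergodic theory and combinatorial number theory}, Princeton University Press, 1981.

\bibitem{gt-linear} B.~Green and T.~Tao, \emph{Linear equations in primes}, Ann. of Math. \textbf{171} (2010), 1753--1850.

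\bibitem{gt-mobius} B.~Green and T.~Tao, \emph{The M\"obius function is strongly orthogonal to nilsequences}, Ann. of Math. \textbf{175} (2012), 541--566.

\bibitem{gtz} B.~Green, T.~Tao and T.~Ziegler, \emph{An inverse theorem for the Gowers $U^{s+1}[N]$-norm}, Ann. of Math. \textbf{176} (2012), 1231--1372.

\bibitem{hb} D.~R.~Heath-Brown, \emph{The density of rational points on curves and surfaces}, Ann. of Math. \textbf{155} (2002).

\bibitem{ik} H.~Iwaniec and E.~Kowalski, \emph{Analytic number theory}, AMS Colloquium Publications \textbf{53}, 2004.

\bibitem{magyar} \'A.~Magyar, \emph{On distance sets of large sets of integer points}, Israel J. Math. \textbf{164} (2008), 251--263.

\bibitem{rw} M.~Ru and P.-M.~Wong, \emph{Integral points of $\mathbb{P}^n - \{2n+1$ hyperplanes in general position$\}$}, Invent. Math. \textbf{106} (1991), 195--216.

\bibitem{sx} C.~L.~Stewart and S.~Y.~Xiao, \emph{On the representation of integers by binary forms}, Math. Ann. \textbf{375} (2019), 133--163.

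\end{thebibliography}

\end{document}
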